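\documentclass[leqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{Outer automorphisms of simple locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace, Reid and Wesolek asked whether an analogue of the Schreier conjecture holds for non-discrete, compactly generated, simple, totally disconnected locally compact groups. We answer this in the negative, and determine the outer automorphism groups that occur. They are exactly the second countable, totally disconnected locally compact groups having a prosoluble compact open subgroup that involves finitely many primes. Each such group $Q$ is realised by a simple group $G$ with $\Aut(G)\cong G\rtimes Q$.
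\end{abstract}

\maketitle

Let $\sS$ be the class of totally disconnected locally compact (t.d.l.c.)\ groups which are non-discrete, compactly generated and topologically simple. Since the work of Caprace and Monod \cite{CM} these groups have been central to the structure theory of locally compact groups, and one would like to know which features of finite simple groups they share. One such feature is the Schreier conjecture, a consequence of the classification, by which the outer automorphism group of a finite simple group is soluble. Taken literally this fails in $\sS$: the Nottingham group acts on $\PSL_2(\mathbb{F}_p(\!(t)\!))$ by field automorphisms, and it contains every second countable pro-$p$ group \cite{Camina}. Caprace, Reid and Wesolek \cite{CRW} showed that a locally compact group acting faithfully and continuously on a member of $\sS$ locally involves only finitely many primes. They then proposed the following as an analogue of the Schreier conjecture.

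\medskip
\noindent\textbf{Question} (\cite{CRW}). \emph{If a locally compact group acts faithfully and continuously by outer automorphisms on a group in $\sS$, must it be regionally elementary?}
\medskip

For a second countable group, being regionally elementary amounts to being elementary in the sense of Wesolek \cite{Wesolek}, that is, to being built from profinite and discrete groups by extensions and countable increasing unions. No group in $\sS$ is elementary. In this paper we show that the answer to the question is no, and we find all the restrictions that do hold.

Some terminology is needed for the statements. Automorphisms of a locally compact group $G$ are always topological, $\Aut(G)$ carries the Braconnier topology, and $\Out(G)$ is its quotient by the closure of $\Inn(G)$. A continuous action on $G$ by automorphisms is \emph{outer} if no non-trivial element acts as an inner automorphism. We call a topological group \emph{admissible} if it is a second countable t.d.l.c.\ group with a compact open subgroup that is prosoluble and is pro-$\pi$ for some finite set of primes $\pi$.

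\begin{Th}\label{main}
For every admissible group $Q$ there are an abstractly simple group $G\in\sS$ and a continuous action of $Q$ on $G$, such that the natural map
\[G\rtimes Q\longrightarrow \Aut(G)\]
is an isomorphism of topological groups. In particular:
\begin{enumerate}[\rm(i)]
\item $\Inn(G)$ is closed in $\Aut(G)$, and $\Out(G)\cong Q$.
\item The action of $Q$ on $G$ is outer.
\end{enumerate}
\end{Th}

The group $\PSL_2(\mathbb{Q}_p)$ is admissible and belongs to $\sS$, so Theorem \ref{main} settles the question. The hypothesis on $Q$ cannot be weakened, because the Schreier conjecture survives in a local form. The new point in the next statement is prosolubility, and its proof does not use the classification of finite simple groups.

\begin{Th}\label{converse}
Let $G\in\sS$. Then $\Out(G)$ is admissible, and so is every second countable locally compact group with an outer action on $G$.
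\end{Th}

Thus the outer automorphism groups of the members of $\sS$ are precisely the admissible groups.

Realisation theorems for outer automorphism groups of \emph{discrete} groups have a long history. Matumoto \cite{Matumoto} realised every group, Droste, Giraudet and G\"obel \cite{DGG} did so with simple groups, and Bumagin and Wise \cite{BW} realised every countable group with finitely generated groups. Recent results of this kind are in \cite{BT, PR}. The obstacle in our setting is that a non-discrete group $Q$ cannot act faithfully and continuously by automorphisms on a finitely generated discrete group. We construct instead a finitely generated amalgam $\Lambda$, and let $Q$ act on the underlying \emph{set} of $\Lambda$, in such a way that $Q$ normalises a non-discrete group of automorphisms of a Cayley graph. Finite generation is achieved by conjugating one family of free generators onto another, a device which goes back to Higman, Neumann and Neumann \cite{HNN}. The group $G$ is then obtained from the construction of Smith \cite{Smith}, which generalises that of Burger and Mozes \cite{BM}.

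Section 1 collects what we need on permutation groups, automorphism groups and Smith's construction. The amalgam $\Lambda$ is built in Section 2. In Section 3 we pass from $\Lambda$ to a simple group and prove Theorem \ref{main}. Theorem \ref{converse} is proved in Section 4, which ends with examples.

\section{Background on totally disconnected groups}

For a set $X$ we give $\Sym(X)$ the topology of pointwise convergence. An action of a topological group on $X$ is continuous exactly when its point stabilisers are open. We write $[n]=\{1,\ldots,n\}$, and coset always means left coset. The following facts are standard (see \cite{Moller}).

\begin{lmm}\label{perm}
\begin{enumerate}[\rm(a)]
\item A closed subgroup of $\Sym(X)$ is compact if and only if all its orbits are finite.
\item If a t.d.l.c.\ group acts faithfully on $X$ with compact open point stabilisers, then the action identifies it, as a topological group, with a closed subgroup of $\Sym(X)$.
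\item If $\Delta$ is a connected graph of valency at most $d$, then the vertex stabilisers in $\Aut(\Delta)$ are compact and involve only primes $p\le d$.
\end{enumerate}
\end{lmm}

We also use repeatedly that the kernel of the retraction $J_1\ast J_2\to J_1$ is the free product of the conjugates $uJ_2u^{-1}$, for $u\in J_1$.

\subsection{Automorphism groups}

Let $G$ be a locally compact group. The Braconnier topology on $\Aut(G)$ has as basic identity neighbourhoods the sets
\[\{\alpha\mid \alpha(x),\ \alpha^{-1}(x)\in xW \text{ for all } x\in C\},\]
where $C\subseteq G$ is compact and $W$ is an identity neighbourhood. It is a Hausdorff group topology, and a homomorphism $H\to\Aut(G)$ is continuous if and only if the action map $H\times G\to G$ is (see \cite[\S 26]{HR}).

Let $G\in\sS$. Choose a compact open subgroup $U$, and a compact symmetric generating set $S$ with $U\subseteq S=USU$. The \emph{Cayley--Abels graph} $\Delta$ has vertex set $G/U$, and distinct vertices $gU$ and $g'U$ are adjacent when $g^{-1}g'\in S$. It is connected and locally finite. Since $G$ is not compact, $\Delta$ is infinite and $G$ acts faithfully on it. We regard $G$ as a closed vertex-transitive subgroup of $\Aut(\Delta)$.

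\begin{prop}\label{autlc}
Let $E$ be the normaliser of $G$ in $\Aut(\Delta)$, and let $o$ be the vertex $U$. Conjugation identifies $E_o$ with a compact open subgroup of $\Aut(G)$, and $\Aut(G)$ is a second countable t.d.l.c.\ group.
\end{prop}

\begin{proof}
The group $E$ is closed, so $E_o$ is a second countable profinite group. The map $E_o\to\Aut(G)$ is continuous, and it is injective because $G$ is vertex-transitive. Hence it is a homeomorphism onto its image. The image consists of those $\alpha$ with $\alpha(U)=U$ and $\alpha(S)=S$, since any such $\alpha$ is induced by the graph automorphism $gU\mapsto\alpha(g)U$. This subgroup contains the basic neighbourhood given by $C=S$ and $W=U$, and so is open. Its index is countable, because $G$ has only countably many compact open subsets.
\end{proof}

\subsection{Groups acting on trees with prescribed local actions}\label{universal}

Let $X$ and $Y$ be disjoint sets with at least three elements each. Let $T$ be the biregular tree whose vertices are divided into \emph{$X$-vertices}, of valency $|X|$, and \emph{$Y$-vertices}, of valency $|Y|$. Following \cite{Smith}, label the oriented edges of $T$ so that those leaving an $X$-vertex are labelled bijectively by $X$, those leaving a $Y$-vertex are labelled bijectively by $Y$, and all those entering any given vertex have the same label.

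A type-preserving automorphism $g$ of $T$ carries the edges leaving a vertex $v$ to those leaving $gv$. In terms of labels this is a permutation $\sigma(g,v)$ of $X$ or of $Y$, the \emph{local action} of $g$ at $v$. One has
\begin{equation}\label{chain}
\sigma(gh,v)=\sigma(g,hv)\,\sigma(h,v).
\end{equation}

\begin{defi}
For $M\le\Sym(X)$ and $N\le\Sym(Y)$, let $\mathcal{U}(M,N)$ be the group of type-preserving automorphisms of $T$ whose local actions lie in $M$ at all $X$-vertices, and in $N$ at all $Y$-vertices.
\end{defi}

\begin{thm}[{\cite[Theorem 1]{Smith}}]\label{smith}
Suppose that each of $M$ and $N$ is closed, compactly generated and generated by its point stabilisers, and has finitely many orbits and compact point stabilisers. Suppose also that $N$ is transitive. Then $\mathcal{U}(M,N)$ is a closed subgroup of $\Aut(T)$, is abstractly simple, and belongs to $\sS$.
\end{thm}

\begin{lmm}\label{treefacts}
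Let $G=\mathcal{U}(M,N)$ with $N$ transitive, and fix an $X$-vertex $x_0$.
\begin{enumerate}[\rm(a)]
\item For $s\in\Sym(X)$ there is a unique automorphism $\widehat{s}$ of $T$ which fixes $x_0$, and has local action $s$ at every $X$-vertex and $1$ at every $Y$-vertex. The map $s\mapsto\widehat{s}$ is a continuous homomorphism.
\item The map $\sigma(-,v)$ sends $G_v$ onto $M$ or onto $N$, according to the type of $v$. The group $G$ is transitive on $X$-vertices.
\item If $g\in G$ fixes an edge, then the automorphism which agrees with $g$ on one side of that edge, and is the identity on the other, lies in $G$.
\end{enumerate}
\end{lmm}

\begin{proof}
A vertex is determined by the sequence of labels on the geodesic from $x_0$ to it. The sequences that occur are the finite alternating sequences $\xi_1,\eta_1,\xi_2,\eta_2,\ldots$ with $\xi_{j+1}\ne\xi_j$ in $X$ and $\eta_{j}\neq\eta_{j-1}$ in $Y$, where $\eta_0$ is the label of the edges entering $x_0$. Applying $s$ to every $\xi_j$ defines $\widehat{s}$, and (a) follows. The same construction at an arbitrary vertex of either type gives the first claim in (b), and the second follows because $T$ is connected. Part (c) is immediate from the definition.
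\end{proof}

\section{The amalgam associated to an admissible group}

In this section and the next, $Q$ is a fixed admissible group. We shall make $Q$ act on several groups by permutations which are not automorphisms.

\begin{defi}
A \emph{set action} of $Q$ on a discrete group $\Lambda$ is a continuous action on the underlying set which fixes the identity. An element $r\in\Lambda$ is \emph{rigid} if
\[q(vr)=q(v)\,q(r)\qquad\text{for all } q\in Q,\ v\in\Lambda.\]
\end{defi}

It follows from the definition that the rigid elements form a $Q$-invariant subgroup, on which $Q$ acts by automorphisms. If $H$ is a $Q$-invariant subgroup consisting of rigid elements, then $Q$ permutes the cosets of $H$ in $\Lambda$. The aim of this section is the following.

\begin{prop}\label{amalgam}
There are a group $\Lambda$ with a set action of $Q$, a countably infinite $Q$-invariant subset $L\subseteq\Lambda$, and distinct non-trivial finite subgroups $C_1,\ldots,C_6\le\Lambda$, with the following properties.
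\begin{enumerate}[\rm(i)]
\item The elements of $L$ are rigid, and $Q$ acts faithfully on $L$ with compact open stabilisers.
\item For each $j$, the group $Q$ permutes the cosets of $C_j$.
\item For $j\le3$ the group $C_j$ is generated by an involution $b_j$. The subgroup generated by $L$ and $b_1,b_2,b_3$ is the free product of $C_1,C_2,C_3$ and the non-trivial finite cyclic groups $\langle\ell\rangle$, for $\ell\in L$.
\item The group $\Lambda$ is generated by $C_1,\ldots,C_6$ and a single element $\ell_0\in L$, which is conjugate to an element of $C_5$.
\end{enumerate}
\end{prop}

We begin with the $Q$-set $L$. The next lemma says that it can be generated from one point by passing to cyclic covers of bounded degree and applying equivariant maps. This is where the local structure of $Q$ is used.

\begin{lmm}\label{letters}
There are a finite cyclic group $\mu$ of order $m\geq 2$, a countably infinite set $L$ on which $Q$ acts faithfully with compact open stabilisers, and a function $\chi\colon Q\times L\to\mu$, such that
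\[q(\ell,\varepsilon)=(q\ell,\ \chi(q,\ell)\varepsilon)\]
defines a continuous action on $L\times\mu$. Moreover, there are $Q$-maps $\nu_1,\nu_2\colon L\times\mu\to L$, and a point $\ell_0$ in the image of $\nu_2$, with the following property: if $\ell_0\in L'\subseteq L$ and $\nu_i(L'\times\mu)\subseteq L'$ for $i=1,2$, then $L'=L$.
\end{lmm}

\begin{proof}
Let $U_0\le Q$ be a prosoluble pro-$\pi$ compact open subgroup, with $\pi$ finite and non-empty, and let $m$ be the product of the primes in $\pi$. Since $U_0$ is second countable, there are open subgroups
\[U_0\trianglerighteq U_1\trianglerighteq U_2\trianglerighteq\cdots\]
forming a basis of identity neighbourhoods, such that each $U_t/U_{t+1}$ is trivial or has prime order. Choose homomorphisms $\chi_t\colon U_t\to\mu$ with kernel $U_{t+1}$. Set
\[L=\coprod_{t\ge0}Q/U_t,\qquad \ell_0=U_0\in Q/U_0.\]
Pick a representative $s(\ell)$ of each coset $\ell$, with $s(U_t)=1$, and put $\chi(q,\ell)=\chi_t(s(q\ell)^{-1}q\,s(\ell))$ for $\ell\in Q/U_t$. Then
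\begin{equation}\label{cocycle}
\chi(q'q,\ell)=\chi(q',q\ell)\,\chi(q,\ell),
\end{equation}
so we obtain an action on $L\times\mu$.

The stabiliser of $(U_t,\varepsilon)$ is $U_{t+1}$. Hence each orbit in $(Q/U_t)\times\mu$ is isomorphic to $Q/U_{t+1}$ as a $Q$-set over $Q/U_t$. Choosing one such isomorphism for each orbit defines $\nu_1$. For $\ell\in Q/U_t$, the set $\nu_1(\{\ell\}\times\mu)$ consists of all the cosets of $U_{t+1}$ contained in $\ell$.

For any $h\in Q$ we have $U_t\le hU_0h^{-1}$ once $t$ is large, and there are only countably many double cosets $U_0hU_0$. So there is a sequence $h_0=1,h_1,h_2,\ldots$ which meets every double coset and satisfies $U_t\le h_tU_0h_t^{-1}$ for all $t$. Define $\nu_2(qU_t,\varepsilon)=qh_tU_0\in Q/U_0$. Note that $\nu_2(\ell_0,\varepsilon)=\ell_0$.

Let $L'$ be as in the statement. Using $\nu_1$ we see that $L'$ contains $uU_t$ for all $u\in U_0$ and all $t$. Using $\nu_2$ it then contains all of $Q/U_0$, and using $\nu_1$ again it contains all of $L$.
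\end{proof}

\begin{proof}[Proof of Proposition \ref{amalgam}]
Fix the data of Lemma \ref{letters}. We construct groups $\Lambda_0\le\Lambda_1\le\Lambda$ with compatible set actions.

\medskip
\noindent\textbf{Step 1.} (The group $\Lambda_0$) Let $F$ be the free product of cyclic groups $\langle\ell\rangle$ of order $m$, one for each $\ell\in L$. Let $B$ be the free product of three groups $\langle b_1\rangle,\langle b_2\rangle,\langle b_3\rangle$ of order $2$, and set $\Gamma=F\ast B$. Then $Q$ acts on $\Gamma$ by automorphisms, permuting $L$ and fixing $B$ pointwise. For $q\in Q$, extend $\chi(q,-)$ to a homomorphism $\Gamma\to\mu$ which is trivial on $B$. Since $\mu$ is abelian, both sides of \eqref{cocycle} are homomorphisms in the variable $\ell$, and so \eqref{cocycle} holds on all of $\Gamma$.

Let $A$ be the elementary abelian $2$-group with basis $\{a_\delta\mid\delta\in\mu\}$, on which $\mu$ acts by $\varepsilon\cdot a_\delta=a_{\varepsilon\delta}$. Set $\Lambda_0=A\ast\Gamma$. For $x_j\in A$ and $\gamma_j\in\Gamma$ define
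\begin{equation}\label{twist}
q(x_0\gamma_1x_1\cdots\gamma_nx_n)=x_0\,q(\gamma_1)\,(\varepsilon_1\cdot x_1)\cdots q(\gamma_n)\,(\varepsilon_n\cdot x_n),\qquad \varepsilon_j=\chi(q,\gamma_1\cdots\gamma_j).
\end{equation}
The right hand side is unchanged when a trivial $x_j$ or $\gamma_j$ is deleted and its neighbours are multiplied together. Hence \eqref{twist} defines a self map of $\Lambda_0$. By \eqref{cocycle} these maps form an action of $Q$. It is continuous, since a word is fixed by any $q$ which fixes $(\ell,1)\in L\times\mu$ for the finitely many $\ell$ that occur in it. For this set action the elements of $\Gamma$ are rigid, and the cosets of $A$ are permuted.

\medskip
\noindent\textbf{Step 2.} (A labelled family of involutions) Let $\WW\subseteq\Lambda_0$ be the set of all elements
\[w=s\,b_i\,s^{-1},\qquad\text{where}\quad s=a_\delta\,\ell\,a_{\varepsilon\delta},\quad \ell\in L,\quad \delta,\varepsilon\in\mu,\quad i\in\{1,2\}.\]
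Distinct triples $(\ell,\delta,\varepsilon)$ give distinct elements $s\in A\ast F$. Hence $w$ determines $(\ell,\delta,\varepsilon,i)$, and $\langle\WW\rangle$ is the free product of the groups $\langle w\rangle$ of order $2$. It lies in the kernel of the retraction $\Lambda_0\to A\ast F$, so $\langle\WW\rangle\cap F=1$. Give $w$ the label
\[\nu(w)=\nu_i(\ell,\varepsilon)\in L.\]
We claim that for all $q\in Q$, $v\in\Lambda_0$ and $w\in\WW$,
\begin{equation}\label{covariant}
q(vw)=q(v)\,w'\qquad\text{for some } w'\in\WW \text{ with } \nu(w')=q\,\nu(w).
\end{equation}
Indeed, let $\bar v$ be the image of $v$ in $\Gamma$, and put $\delta'=\chi(q,\bar v)\delta$ and $\varepsilon'=\chi(q,\ell)\varepsilon$. By \eqref{twist},
\[q(v\cdot a_\delta\,\ell\,a_{\varepsilon\delta}\,b_i\,a_{\varepsilon\delta}\,\ell^{-1}a_\delta)
=q(v)\cdot a_{\delta'}\,(q\ell)\,a_{\varepsilon'\delta'}\,b_i\,a_{\varepsilon'\delta'}\,(q\ell)^{-1}a_{\delta'}.\]
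The last factor is an element of $\WW$ with label $\nu_i(q\ell,\varepsilon')=q\,\nu_i(\ell,\varepsilon)$, as required.

\medskip
\noindent\textbf{Step 3.} (The group $\Lambda_1$) Let $L^+=L\sqcup\{\ast\}$, where $\ast$ is fixed by $Q$. Form the graph with vertex set $\Lambda_0\times L^+$ which has an edge joining
\[(v,\nu(w))\quad\text{and}\quad(vw,\ast)\]
for each $v\in\Lambda_0$ and $w\in\WW$. Let $Z$ be the set of its connected components, and write $[v,\ell]$ for the component of $(v,\ell)$. The group $\Lambda_0$ acts on $Z$ by left multiplication. By \eqref{covariant}, the formula $q[v,\ell]=[q(v),q\ell]$ defines a continuous action of $Q$ on $Z$.

The map $F\times L\to Z$ sending $(f,\ell)$ to $[f,\ell]$ is injective. For suppose that two distinct vertices $(f,\ell)$ and $(f',\ell')$ are joined by a path, and let $w_1,\ldots,w_n\in\WW$ correspond to the edges of a shortest one. An edge at a given vertex is determined by its element of $\WW$, so $w_j\neq w_{j+1}$ for all $j$. Then $f^{-1}f'=w_1\cdots w_n$ is a non-trivial element of $\langle\WW\rangle\cap F$, contrary to Step 2.

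Let $N$ be the free product of cyclic groups $\langle z\rangle$ of order $m$, one for each $z\in Z$. Both $\Lambda_0$ and $Q$ act on $N$ by automorphisms. Put $\Lambda_1=N\rtimes\Lambda_0$, with the set action
\[q(uv)=q(u)\,q(v)\qquad(u\in N,\ v\in\Lambda_0).\]
The elements of $\Gamma$ remain rigid, and the cosets of $A$ are still permuted. For $\ell\in L^+$ write $y_\ell=[1,\ell]\in N$. Since $uv\,y_\ell=u\,[v,\ell]\,v$, we have $q(uv\,y_\ell)=q(uv)\,y_{q\ell}$. So each $y_\ell$ is rigid, and $q(y_\ell)=y_{q\ell}$. The edges of the graph give the relations
\begin{equation}\label{lamps}
y_{\nu(w)}=w\,y_\ast\,w^{-1}\qquad(w\in\WW).
\end{equation}

\medskip
\noindent\textbf{Step 4.} (The amalgamated subgroup) For $v\in\Lambda_0$, let $N(v)$ be the free factor of $N$ generated by the elements $[vf,\ell]$ with $f\in F$ and $\ell\in L$. Then $N(v)=vN(1)v^{-1}$, and $q(N(v))=N(q(v))$ because the elements of $F$ are rigid. Let
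\[R=\langle \ell,\,y_\ell\mid \ell\in L\rangle=N(1)\rtimes F.\]
By the injectivity proved in Step 3, $R$ is the free product of the groups $\langle\ell\rangle$ and $\langle y_\ell\rangle$, for $\ell\in L$. It therefore has an automorphism $\theta$ of order $2$ which interchanges $\ell$ and $y_\ell$ for every $\ell\in L$. The subgroup $R$ is $Q$-invariant and consists of rigid elements, and $\theta$ commutes with $Q$.

We need a $Q$-invariant set of representatives for $\Lambda_1/R$. Let $D$ be the set of products $uv$, with $u\in N$ and $v\in\Lambda_0$, such that
\begin{itemize}
\item the normal form of $v$ in $A\ast F\ast B$ does not end with a syllable from $F$, and
\item the normal form of $u$ in $N$ does not end with a syllable from $N(v)$.
\end{itemize}
Every element of $\Lambda_1$ is uniquely of the form $uu'vf=uv\cdot(v^{-1}u'v)f$ with $uv\in D$, $u'\in N(v)$ and $f\in F$. So $D$ is a set of representatives, and it contains $1$. It is $Q$-invariant, since \eqref{twist} preserves the sequence of free factors occurring in a normal form, and $q(N(v))=N(q(v))$.

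\medskip
\noindent\textbf{Step 5.} (The group $\Lambda$) Let $\tau$ be an involution acting on $R$ by $\theta$, and define
\[\Lambda=\Lambda_1\ast_R\bigl(R\rtimes\langle\tau\rangle\bigr).\]
By the normal form theorem for amalgams \cite[I.1.2]{Serre}, each $g\in\Lambda$ can be written uniquely as
\[g=d_0\tau d_1\tau\cdots d_{n-1}\tau\, v,\]
where $n\geq0$, $v\in\Lambda_1$, $d_j\in D$, and $d_j\neq1$ for $j\geq1$. Let $q\in Q$ act by replacing each $d_j$ by $q(d_j)$, and $v$ by $q(v)$. This is a set action. Right multiplication by $\Lambda_1$ changes only $v$, so rigid elements of $\Lambda_1$ remain rigid, and the cosets of $A$ are permuted.

To compute $g\tau$, write $v=dr$ with $d\in D$ and $r\in R$. If $n=0$ or $d\neq1$, then the normal form of $g\tau$ is obtained by replacing $v$ by $d\,\tau\,\theta(r)$. Otherwise it is obtained by replacing $d_{n-1}\tau v$ by $d_{n-1}\theta(r)$. Both operations commute with $Q$, by the properties of $R$, $\theta$ and $D$ in Step 4. Hence $q(g\tau)=q(g)\tau$ for all $g$ and $q$.

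\medskip
\noindent\textbf{Step 6.} (Finite generation) Put $C_j=\langle b_j\rangle$ for $j\le3$, and $C_4=A$, $C_5=\langle y_\ast\rangle$, $C_6=\langle\tau\rangle$. Properties (i), (ii) and (iii) have been established. By \eqref{lamps},
\begin{equation}\label{generate}
\nu(w)=\tau\,w\,y_\ast\,w^{-1}\tau\qquad(w\in\WW)
\end{equation}
in $\Lambda$. In particular $\ell_0$ is conjugate to $y_\ast$.

Let $\Lambda'=\langle C_1,\ldots,C_6,\ell_0\rangle$. If $\ell\in L\cap\Lambda'$, then $\Lambda'$ contains all the elements of $\WW$ built from $\ell$. By \eqref{generate} it then contains $\nu_i(\ell,\varepsilon)$ for all $\varepsilon$ and $i$. Lemma \ref{letters} gives $L\subseteq\Lambda'$. So $\Lambda'$ contains $\Lambda_0$, $\tau$, $y_\ast$ and every $y_\ell=\tau\ell\tau$, and these generate $\Lambda$. This proves (iv).
\end{proof}

\section{Automorphisms of the associated simple group}

We first turn the amalgam into a permutation group $\tM\le\Sym(X)$ whose normaliser is $\tM\rtimes Q$, and then compute the automorphism group of $\mathcal{U}(\tM,\Sym(k))$ for a suitable $k$.

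Keep the notation of Proposition \ref{amalgam}, and let $F=\langle L\rangle$. List the orbits of $Q$ on $F$ as $O_1,O_2,\ldots$, and put $e_n=(b_1b_2)^nb_3(b_1b_2)^{-n}$. Consider the following subgroups of $\Lambda$:
\[H_0=1,\qquad H_j=C_j\ \ (1\le j\le6),\qquad H_7=F,\qquad H_8=\langle fe_nf^{-1}\mid n\geq1,\ f\in O_n\rangle.\]
Two groups of permutations of $\Lambda$ will be used:
\begin{itemize}
\item $P$, the group of permutations which permute the cosets of $H_j$ for each $0\le j\le 8$, and
\item $M\le P$, the subgroup of those $g$ with $g(v\ell)=g(v)\ell$ for all $v\in\Lambda$ and $\ell\in L$.
\end{itemize}
A permutation which permutes the cosets of $\langle b_j\rangle$ commutes with right multiplication by $b_j$. So the $b_j$ are rigid and fixed by $Q$, and $H_7$ and $H_8$ are $Q$-invariant groups of rigid elements. Hence $Q\le P$. By Proposition \ref{amalgam}(i), $Q$ normalises $M$ and $Q\cap M=1$.

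The group $M$ is closed, and contains $\Lambda$ acting by left translations. It preserves the Cayley graph of $\Lambda$ for the finite generating set $\langle\ell_0\rangle\cup C_1\cup\cdots\cup C_6$. By Lemma \ref{perm}, the stabiliser $M_1$ of the identity element is compact and involves finitely many primes. Thus $M=\Lambda M_1$ is a compactly generated t.d.l.c.\ group.

\begin{lmm}\label{norm1}
The normaliser of $M$ in $P$ is $M\rtimes Q$.
\end{lmm}

\begin{proof}
Let $\varphi\in P$ normalise $M$. After composing with a left translation we may assume that $\varphi(1)=1$, so that $\varphi(F)=F$ and $\varphi(H_8)=H_8$.

We show first that $\varphi(O_n)\subseteq O_n$. Let $f\in O_n$ and $f'=\varphi(f)\in F$. Since $\varphi$ commutes with right multiplication by $e_n$ and permutes the cosets of $F$, there is some $f''\in F$ with
\[f'e_nf''=\varphi(fe_nf^{-1})\in H_8.\]
Let $J=F\ast C_1\ast C_2$. The subgroup $H_8$ lies in the kernel of the retraction $J\ast C_3\to J$, so $f''=f'^{-1}$. That kernel is the free product of the groups $uC_3u^{-1}$, for $u\in J$, and $H_8$ is generated by the factors with $u\in\bigcup_j O_j(b_1b_2)^j$. Hence $f'(b_1b_2)^n$ lies in this union, which forces $f'\in O_n$.

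Next let $v\in\Lambda$, and let $g\in M$ be the conjugate under $\varphi$ of left translation by $v$. Elements of $M$ commute with right multiplication by $F$, so for $f\in F$ we get
\begin{equation}\label{mult}
\varphi(vf)=g(\varphi(f))=g(1)\,\varphi(f)=\varphi(v)\,\varphi(f).
\end{equation}
Thus $\varphi$ restricts to an automorphism of $F$ which preserves every $Q$-orbit, and in particular permutes $L$. Given distinct $\ell_1,\ldots,\ell_n\in L$, there is some $q\in Q$ with $\varphi(\ell_1)\cdots\varphi(\ell_n)=q(\ell_1)\cdots q(\ell_n)$, and then $\varphi(\ell_j)=q(\ell_j)$ for all $j$. So $\varphi|_L$ is in the closure of $Q$ in $\Sym(L)$. By Lemma \ref{perm}(b) it is the restriction of some $q\in Q$, and \eqref{mult} gives $q^{-1}\varphi\in M$.
\end{proof}

We now enlarge $M$ by a compact normal subgroup which records the nine coset partitions. Let $n_0=17$, and $n_j=6+j$ for $1\le j\le8$. Define
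\[K=\prod_{j=0}^8\ \prod_{c\in\Lambda/H_j}\Sym(n_j),\qquad X_0=\Lambda\times[n_0]\times\cdots\times[n_8].\]
The factor of $K$ with index $(j,c)$ acts on the $[n_j]$-coordinate of the points of $X_0$ lying over $c\subseteq\Lambda$, and fixes all other points. For $1\le j\le6$, let $X_j$ be the set of pairs $(c,\xi)$, where $c\in\Lambda/C_j$ and $\xi\colon c\to[n_0]$ is a function. The factor with index $(0,v)$ acts on $X_j$ by changing the value $\xi(v)$ when $v\in c$, and the factors whose first index is positive act trivially.

The group $P$ permutes the factors of $K$, and acts on each $X_j$ through its action on $\Lambda$. In this way $K\rtimes P$ acts faithfully on
\[X=X_0\sqcup X_1\sqcup\cdots\sqcup X_6.\]
Set $\tM=K\rtimes M$. The action of $Q\le P$ on $X$ is continuous and normalises $\tM$.

\begin{prop}\label{norm2}
The group $\tM\le\Sym(X)$ has the following properties.
\begin{enumerate}[\rm(i)]
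\item It is closed, compactly generated and generated by its point stabilisers, and it has finitely many orbits.
\item There is a finite set of primes $\eta$ such that every point stabiliser is a compact pro-$\eta$ group.
\item Its normaliser in $\Sym(X)$ is $\tM\rtimes Q$.
\end{enumerate}
\end{prop}

\begin{proof}
With the product topology $\tM$ is a compactly generated t.d.l.c.\ group. Its orbits are $X_0,\ldots,X_6$. Each point stabiliser is open, and is compact because its image in $M$ preserves a non-empty finite subset of $\Lambda$. So $\tM$ is closed, by Lemma \ref{perm}(b). The stabilisers fall into finitely many conjugacy classes and are commensurable with $K\rtimes M_1$, which gives (ii).

The stabilisers of the points of $X_0$ over $1\in\Lambda$ generate $K\rtimes M_1$. The left translations by $C_j$ fix the point $(C_j,\xi)\in X_j$ when $\xi$ is constant. The subgroup generated by all point stabilisers is normal, and the $C_j$ normally generate $\Lambda$ by Proposition \ref{amalgam}(iv). Hence this subgroup is $\tM$, and (i) follows.

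For (iii), let $\varphi\in\Sym(X)$ normalise $\tM$. Since $X_0$ is the only orbit on which $\tM$ is faithful, $\varphi(X_0)=X_0$. Let $x,x'\in X_0$ lie over $v,v'\in\Lambda$. If $v\neq v'$, then the orbit of $x'$ under $K_x$ has length divisible by $17$. As $K_x$ is normal in $\tM_x$, the same holds for its orbit under $\tM_x$. If $v=v'$ this orbit has length prime to $17$, since $\tM_x$ acts on the fibre over $v$ through $\prod_j\Sym(n_j-1)$. Therefore $\varphi$ permutes the fibres of $X_0\to\Lambda$. The induced permutation $\bar\varphi$ of $\Lambda$ normalises $M$, and $\varphi$ normalises $K$, the kernel of the action of $\tM$ on the set of fibres.

The minimal normal subgroups of $K$ are the alternating groups of its factors. The one with index $(j,c)$ is isomorphic to $\Alt(n_j)$, and its support in $X_0$ is the preimage of $c$. Since the $n_j$ are distinct, $\bar\varphi$ permutes the cosets of each $H_j$. By Lemma \ref{norm1}, $\bar\varphi\in M\rtimes Q$, so we may assume that $\bar\varphi=1$.

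Now $\varphi$ normalises each of these alternating groups. As $\Aut(\Alt(n_j))=\Sym(n_j)$, we may multiply by an element of $K$ and assume that $\varphi$ centralises them all. Distinct points of a fibre have distinct stabilisers in $\prod_j\Alt(n_j)$, so $\varphi$ is the identity on $X_0$. Since $\tM$ is faithful on $X_0$, it follows that $\varphi$ centralises $\tM$. Finally, a point of $X$ is determined by its stabiliser in $K$, for this stabiliser shows which factors move the point and what its coordinate in each of them is. Hence $\varphi=1$.
\end{proof}

Choose primes $5\le p<k$ outside $\eta$, let $Y=[k]$, and set
\[G=\mathcal{U}(\tM,\Sym(k)),\]
acting on the tree $T$ of Section \ref{universal}. By Theorem \ref{smith} and Proposition \ref{norm2}, $G$ is abstractly simple and lies in $\sS$. The stabilisers of edges and of $Y$-vertices have finite orbits on $T$, so they are compact open subgroups.

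\begin{prop}\label{geometric}
Every automorphism of $G$ is conjugation by a unique type-preserving automorphism of $T$.
\end{prop}

\begin{proof}
We recover $T$ from the topological group $G$.

\medskip
\noindent\textbf{Step 1.} (Edge stabilisers are pro-$k'$) Let $e$ be an edge. The pointwise stabilisers of the finite subtrees containing $e$ form a basis of identity neighbourhoods in $G_e$. Adding one edge to such a subtree multiplies the index by the length of an orbit of a closed subgroup of a point stabiliser of $\tM$ or of $\Sym(k)$. That length is prime to $k$, which proves the claim.

Every non-trivial normal subgroup of $\Sym(k)$ has order divisible by $k$. So for a $Y$-vertex $y$, the kernel $G_y^{[1]}$ of the local action $G_y\to\Sym(k)$ is the largest closed normal pro-$k'$ subgroup of $G_y$.

\medskip
\noindent\textbf{Step 2.} (The $Y$-vertices) Call a compact open subgroup $V\le G$ \emph{large} if there is a continuous epimorphism $\rho\colon V\to\Sym(k)$ such that every compact open subgroup $W\le G$ has a conjugate $W'$ for which $p$ divides $|\rho(V\cap W')|$.

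Each $G_y$ is large, with $\rho$ the local action. Indeed, $W$ contains the pointwise stabiliser of a finite subtree. The orbit of $y$ is infinite, so it contains a vertex $y'$ outside that subtree. By Lemma \ref{treefacts}(b) and (c), the group induced by $W\cap G_{y'}$ on the edges at $y'$ contains a copy of $\Sym(k-1)$, and $p$ divides $(k-1)!$. Now conjugate $y'$ back to $y$.

Conversely, let $V$ be large. Being compact and type-preserving, it fixes a vertex. Suppose that it fixes an $X$-vertex $x$. The kernel $V_0$ of its local action at $x$ is pro-$k'$ by Step 1, so $\rho(V_0)=1$. If $W'$ is any edge stabiliser, then $V\cap W'$ fixes an edge at $x$, and so its image in $V/V_0$ is pro-$\eta$. Hence $p$ does not divide $|\rho(V\cap W')|$, a contradiction. Thus $V\le G_y$ for some $Y$-vertex $y$.

Since $G_y$ fixes no edge at $y$, it fixes no other vertex. Therefore $y\mapsto G_y$ is a bijection from the $Y$-vertices to the maximal large subgroups. An automorphism $\alpha$ of $G$ consequently determines a permutation $\varphi$ of the $Y$-vertices, by $\alpha(G_y)=G_{\varphi(y)}$.

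\medskip
\noindent\textbf{Step 3.} (The tree) Let $y,y',y''$ be distinct $Y$-vertices, and consider the image of $G_y\cap G_{y'}\cap G_{y''}$ in $G_y/G_y^{[1]}$. If $y$ lies between $y'$ and $y''$, then this image has order at most $(k-2)!$. If not, it has order $(k-1)!$, by Lemma \ref{treefacts}(b) and (c). By Step 1, $\alpha$ sends $G_y^{[1]}$ to $G_{\varphi(y)}^{[1]}$. Hence $\varphi$ preserves betweenness, and so also the relation of being at distance $2$.

The $X$-vertices correspond to the maximal sets of $Y$-vertices at pairwise distance $2$. Thus $\varphi$ extends uniquely to an automorphism of $T$. For $g\in G$ we have $\alpha(g)G_{\varphi(y)}\alpha(g)^{-1}=G_{\varphi(gy)}$, and so $\alpha(g)=\varphi g\varphi^{-1}$. Any type-preserving automorphism inducing $\alpha$ must act as $\varphi$ on the $Y$-vertices, which proves uniqueness.
\end{proof}

It remains to find the normaliser of $G$ in $\Aut(T)$. The argument is of the kind used by Radu \cite[\S 4.4]{Radu} for locally finite trees.

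\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{treefacts}(a), $q\mapsto\widehat{q}$ is a continuous homomorphism $Q\to\Aut(T)$. Its image normalises $G$, by \eqref{chain} and because $Q$ normalises $\tM$. This gives a continuous action of $Q$ on $G$, and a continuous homomorphism
\[\Phi\colon G\rtimes Q\longrightarrow\Aut(G).\]
If $\Phi(g,q)=1$, then $g\widehat{q}=1$ by the uniqueness in Proposition \ref{geometric}. Then $q\in\tM\cap Q=1$. So $\Phi$ is injective.

Let $\alpha\in\Aut(G)$, and let $\varphi$ be the automorphism of $T$ inducing it. For $g\in G$ and any $X$-vertex $x$, equation \eqref{chain} gives
\[\sigma(\varphi g\varphi^{-1},\varphi x)=\sigma(\varphi,gx)\,\sigma(g,x)\,\sigma(\varphi,x)^{-1}.\]
Let $g$ run through $G_x$, so that $\varphi g\varphi^{-1}$ runs through $G_{\varphi x}$. By Lemma \ref{treefacts}(b) we find that $\sigma(\varphi,x)$ normalises $\tM$. Now let $g$ run through $G$, which is transitive on $X$-vertices. It follows that the coset $\sigma(\varphi,x)\tM$ does not depend on $x$. By Proposition \ref{norm2}(iii) this coset is $q\tM$ for some $q\in Q$. All local actions of $\widehat{q}^{\,-1}\varphi$ at $X$-vertices then lie in $\tM$, and there is no condition at $Y$-vertices. Hence $\widehat{q}^{\,-1}\varphi\in G$, and $\Phi$ is surjective.

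The group $G\rtimes Q$ is locally compact and $\sigma$-compact, and $\Aut(G)$ is locally compact by Proposition \ref{autlc}. By the open mapping theorem, $\Phi$ is a homeomorphism. Statements (i) and (ii) follow.
\end{proof}

\section{The converse and some examples}

Theorem \ref{converse} comes from a property of vertex-transitive groups which has nothing to do with simplicity.

\begin{prop}\label{soluble}
Let $\Delta$ be a connected graph of finite valency $d\geq2$. Let $G\trianglelefteq E$ be closed subgroups of $\Aut(\Delta)$, with $G$ vertex-transitive. Then $E/G$ is a second countable profinite group which involves only primes $p\le d$, and has an open prosoluble subgroup.
\end{prop}

\begin{proof}
Fix a vertex $o$. Then $E=GE_o$, so $E/G$ is a quotient of $E_o$, and only the last claim needs proof. Let $E_v^{[r]}$ be the pointwise stabiliser in $E$ of the ball of radius $r$ about $v$, and let $P_r$ be its image in $E/G$. Since $G$ is vertex-transitive, $P_r$ does not depend on $v$. Taking $v=o$ shows that the $P_r$ are open normal subgroups of $E/G$, and form a basis of identity neighbourhoods.

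Let $r\geq2$, and let $v_1,\ldots,v_d$ be the neighbours of $o$. Given $x_1,\ldots,x_d\in P_r$, choose for each $j$ a lift $g_j\in E_{v_j}^{[r]}$ of $x_j$. Each $g_i$ fixes each $v_j$, since $v_i$ and $v_j$ are at distance at most $2$. Hence each $g_i$ normalises each $E_{v_j}^{[r]}$, and so
\[[g_1,g_2,\ldots,g_d]\in\bigcap_{j=1}^dE_{v_j}^{[r]}=E_o^{[r+1]}.\]
Therefore $[x_1,x_2,\ldots,x_d]\in P_{r+1}$. This shows that $P_r/P_{r+1}$ is nilpotent for all $r\geq 2$, and thus $P_2$ is prosoluble.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Use the notation of Proposition \ref{autlc}, and identify $E_o$ with a compact open subgroup of $\Aut(G)$. Its normal subgroup $U=G\cap E_o$ consists of inner automorphisms, and $E_o/U\cong E/G$. The image of $E_o$ in $\Out(G)$ is a compact open subgroup, and is a quotient of $E/G$. By Propositions \ref{autlc} and \ref{soluble}, $\Out(G)$ is admissible.

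Let $H$ be a second countable locally compact group with an outer action on $G$. The preimage of $E_o$ in $H$ is an open subgroup, which maps continuously and injectively to $E_o/U$. So $H$ is totally disconnected, and some compact open subgroup of $H$ is isomorphic to a closed subgroup of $E/G$. By Proposition \ref{soluble}, $H$ is admissible.
\end{proof}

Theorems \ref{main} and \ref{converse} reduce the realisation problem for any given group to an inspection of one compact open subgroup. Here are some instances, in which $T_d$ denotes the regular tree of valency $d$.

\begin{cor}
Each of the following groups is isomorphic to $\Out(G)$, and has an outer action on $G$, for some abstractly simple $G\in\sS$.
\begin{enumerate}[\rm(i)]
\item Any countable discrete group.
\item Any second countable prosoluble group which involves finitely many primes.
\item The group $\PSL_n(\mathbb{K})$, for $n\geq2$ and any non-archimedean local field $\mathbb{K}$.
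\item The group $\Aut(T_d)$, for $3\le d\le5$.
\end{enumerate}
On the other hand, none of $\widehat{\Z}$, $\Alt(5)^{\mathbb{N}}$ and $\Aut(T_d)$ with $d\geq6$ has an outer action on a group in $\sS$, or is the outer automorphism group of one.
\end{cor}

\begin{proof}
The groups in (i) and (ii) are admissible by definition, and those in (iii) have an open pro-$p$ subgroup. The pointwise stabiliser of an edge in $\Aut(T_d)$ is a product of two infinitely iterated wreath products of $\Sym(d-1)$. It is prosoluble if $d\le5$, while for $d\geq6$ each of its open subgroups contains a copy of $\Alt(5)$. Every open subgroup of $\Alt(5)^{\mathbb{N}}$ also contains $\Alt(5)$, and every open subgroup of $\widehat{\Z}$ involves all primes.
\end{proof}

The groups in (iii) lie in $\sS$, and so are not elementary \cite{Wesolek}. Each of them therefore gives a negative answer to the question of Caprace, Reid and Wesolek.

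\end{document}
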